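\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem-intro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\ff}{\mathfrak{f}}
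\newcommand{\fa}{\hat{\mathfrak{a}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dirac}{\delta_{\mathrm{D}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf HADAMARD STATES FOR THE PROCA FIELD\\[3mm]
ON GLOBALLY HYPERBOLIC SPACETIMES:\\[4mm]
A DIRECT CONSTRUCTION}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Moretti, Murro and Volpe that the real Proca field has a quasifree Hadamard state on every globally hyperbolic spacetime. The state is defined by a formula on the given spacetime. After an average in time and a change of variables, the commutator becomes the standard symplectic form on compactly supported curves in a Hilbert space, and we take its positive-frequency part. Positivity is then manifest, and the upper bound on the wavefront set follows from the rule for composing kernels. The lower bound follows from the equal-time commutation relations and the Cauchy--Schwarz inequality. No deformation of the metric, spectral theory, pseudodifferential factorization or polarization set is needed.
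\end{abstract}

\tableofcontents

\section{Introduction}

A quasifree state of a linear bosonic field on a globally hyperbolic spacetime $(\M,g)$ is determined by its two-point function $\omega_2$. For the real Proca field, governed by the operator $\sP=\delta d+m^2$ on $1$-forms with $m>0$, constructing a \emph{Hadamard state} means finding a bidistribution such that
\begin{align*}
(1)&\quad \omega_2(\sP\ff,\ff')=\omega_2(\ff,\sP\ff')=0\quad\text{and}\quad \omega_2(\ff,\ff')-\omega_2(\ff',\ff)=i\G_\sP(\ff,\ff')\,;\\
(2)&\quad \omega_2(\overline\ff,\ff)\geq0\,;\\
(3)&\quad WF(\omega_2)=\cH:=\{(p,k;q,-l)\in T^*\M^2\setminus 0\;|\;(p,k)\sim(q,l),\ k\triangleright0\}\,.
\end{align*}
Here $\G_\sP$ is the causal propagator and (3) is Radzikowski's microlocal spectrum condition \cite{Rad}. The notation is explained in Section~\ref{sec:setup}.

\subsection{The two difficulties and earlier work}

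The first difficulty is positivity. The fiber metric on $1$-forms is indefinite and $\sP$ is not normally hyperbolic, so the existence theorems for wave equations on positive definite bundles (see \cite{FS}) do not apply. Fewster and Pfenning \cite{FP} treated compact Cauchy surfaces by constructing a state on ultrastatic spacetimes and applying the deformation argument of Fulling, Narcowich and Wald \cite{FNW}. The general case is the main result of Moretti, Murro and Volpe \cite[Theorem~4]{MMV}. They pass by M{\o}ller operators to an ultrastatic spacetime of bounded geometry. There they obtain (2) from the spectral theory of elliptic Hilbert complexes and (3) from pseudodifferential calculus.

The second difficulty is that (3) is an equality. The Proca propagator is obtained from the Klein--Gordon one by applying an operator which is characteristic everywhere, so singularities could in principle be lost. Fewster \cite{FewPol} found a gap in \cite{MMV} at this point and closed it by computing the polarization sets of Green operators. He also gave a second existence proof \cite[Theorem~7.2]{FewHad}, within a general theory of Hadamard states for Green-hyperbolic operators. The equality in (3) rests there on \cite{FewPol} as well.

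\subsection{Main result}

Write $\M=\RR\times\Sigma$ and $g=-\beta\,dt\otimes dt+h_t$. Fix, for the whole paper,
\begin{equation}\label{chi}
\chi\in C_c^\infty((-1,1);\RR)\quad\text{with}\quad\int_\RR\chi^2dt=1\,,\qquad \theta(t):=\int_{-\infty}^t\chi(s)^2ds\,.
\end{equation}
We split the solution $A=\G_\sP\ff$ as $A=B+d\phi$, where $B(\partial_t)=0$ and $\phi$ is the time integral \eqref{phi}, and we set
\[
v_\ff(t):=\chi(t)\,S_t\big(B(t),m\phi(t)\big)\,.
\]
The bundle map $S_t$ solves a linear ODE at each point of $\Sigma$ and compensates for the time dependence of the metric. Thus $v_\ff$ is a compactly supported curve of sections of $T^*\Sigma\oplus\RR$. These sections carry a \emph{positive} $L^2$ product $\langle\cdot,\cdot\rangle$, which we extend bilinearly to complex sections. Let $\widehat{v}_\ff$ denote the Fourier transform in $t$.

\begin{theorem-intro}[Propositions~\ref{prop:state}, \ref{prop:upper} and~\ref{prop:lower}]\label{thm:main}
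Let $(\M,g)$ be any globally hyperbolic spacetime and let $m>0$. The CCR algebra $\cA_g$ of the real Proca field admits a quasifree Hadamard state. One such state has the two-point function
\begin{equation}\label{omega}
\omega_2(\ff,\ff'):=\frac1\pi\int_0^\infty\big\langle\widehat v_\ff(-\tau),\widehat v_{\ff'}(\tau)\big\rangle\,\tau\,d\tau\,.
\end{equation}
\end{theorem-intro}

The proof uses no result of \cite{MMV,FP,FewPol,FewHad}, and it does not assume that Hadamard states exist for any other field or spacetime. Its inputs are the standard facts on wave equations and wavefront sets listed in Section~\ref{sec:setup}.

Several ingredients have precedents. The splitting $A=B+d\phi$ is Stueckelberg's (see \cite{RR}), here in temporal gauge. The function $\phi$ is an analog of the escort field of Schroer \cite{Sch} and Mund--de Oliveira \cite{MO}, which is a line integral of the Proca field in Minkowski space. Pulling back a positive-frequency form along a symplectic map is the mechanism behind the construction of states from null hypersurfaces \cite{KW,DMP,GW}. Brum and Fredenhagen \cite{BF} used a smooth time cutoff, together with a spectral projection, to obtain Hadamard states on static and expanding spacetimes. Integrals over half of the frequency axis after a time cutoff are central to Fewster's quantum inequality \cite{FewQI}. What we have not found in the literature is the exact identity of Proposition~\ref{prop:key}, the resulting formula \eqref{omega}, and the argument for the lower bound in Proposition~\ref{prop:lower}.

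\subsection{Structure of the paper}

Section~\ref{sec:setup} contains the conventions and the quoted facts. Section~\ref{sec:state} proves that \eqref{omega} defines a state, and Section~\ref{sec:had} computes its wavefront set. Section~\ref{sec:concl} discusses the scope of the construction.

\section{Mathematical setup}\label{sec:setup}

\subsection{Conventions and notation}

Spacetimes are smooth, connected, oriented and time-oriented, with dimension $n\geq2$ and signature $(-,+,\dots,+)$. By \cite{BS}, a globally hyperbolic spacetime can be written as
\[
\M=\RR\times\Sigma\,,\qquad g=-\beta\,dt\otimes dt+h_t\,,
\]
where $\beta>0$, the metrics $h_t$ are Riemannian, $\partial_t$ is future directed and each $\{t\}\times\Sigma$ is a Cauchy surface. If $K$ is compact and $R\in\RR$, the sets $J^\pm(K)\cap\{\pm t\leq R\}$ are compact. Points are written $p=(t,x)$ and $q=(s,y)$. A dot stands for $\partial_t$, and $A_0:=A(\partial_t)$ for a $1$-form $A$.

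A nonzero null covector $k=\tau dt+\xi$ satisfies $\tau^2=\beta h_t^\sharp(\xi,\xi)\neq0$. We write $k\triangleright0$ if $\tau>0$. The relation $(p,k)\sim(q,l)$ means that $k,l$ are nonzero null covectors on the same orbit of the geodesic flow. By continuity, the sign of $\tau$ is constant on such an orbit. Fourier transforms are taken with the kernel $e^{-ik\cdot p}$; in particular $\widehat v(\tau)=\int e^{-i\tau t}v(t)dt$.\footnote{With these conventions the Minkowski vacuum satisfies (3). One gets the same condition by using the kernel $e^{ik\cdot p}$ and reading $k\triangleright0$ as ``$k^\sharp$ is future directed''. If the opposite sign is chosen for the causal propagator, the two arguments of $\omega_2$ have to be exchanged.}

The Hodge product of forms is $(a|b):=\int_\M g^\sharp(a,b)\vol_g$, and $\delta$ is the formal adjoint of $d$. Real pairings are extended bilinearly to complex sections. The Dirac distribution is $\dirac$ and the Heaviside function is $H$. An operator $T$ is identified with its Schwartz kernel, so that $T(\ff,\ff')=(\ff|T\ff')$ on forms. The wavefront set of a vector-valued distribution is the union of those of its components, and
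\[
WF'(T):=\{(p,k;q,l)\;|\;(p,k;q,-l)\in WF(T)\}\,.
\]
The set $WF'(T^\dagger)$ of the transpose $T^\dagger$ is the image of $WF'(T)$ under $(p,k;q,l)\mapsto(q,-l;p,-k)$.

\subsection{Green operators, the CCR algebra and Hadamard states}

For $j=0,1$, the Klein--Gordon operator $\N_j:=\delta d+d\delta+m^2$ on $j$-forms is normally hyperbolic. It has unique Green operators $\G_j^\pm$ with $\supp\G_j^\pm\ff\subset J^\pm(\supp\ff)$, and they are continuous \cite[Chapter~3]{BGP}. We need two facts about the antisymmetric kernels $\G_j:=\G_j^+-\G_j^-$.
\begin{itemize}
\item[(G1)] $WF'(\G_j)\subset\cC:=\{(p,k;q,l)\;|\;(p,k)\sim(q,l)\}$. See \cite{DH} and, for bundles, \cite[Theorem~A.5]{San}.
\item[(G2)] The kernels $\G_j$ solve the Cauchy problem \cite[Section~3.2]{BGP}. In a chart of $\Sigma$, their data at any time $t_0$ are
\[
\G_j\big|_{t=s=t_0}=0\,,\qquad \partial_t(\G_1)_{\mu\nu}\big|_{t=s=t_0}=\beta^{1/2}(\det h_{t_0})^{-1/2}\,g_{\mu\nu}\,\dirac(x-y)\,.
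\]
\end{itemize}
The Green operators of $\sP$ are $\G^\pm_\sP=(\Id+m^{-2}d\delta)\G_1^\pm$ \cite[Example~2.17]{BG}. Since $\delta\G_1^\pm=\G_0^\pm\delta$, the causal propagator is
\begin{equation}\label{GP}
\G_\sP:=\G_\sP^+-\G_\sP^-=\G_1+m^{-2}d\,\G_0\,\delta\,.
\end{equation}
It is antisymmetric, it satisfies $\sP\G_\sP=\G_\sP\sP=\G_\sP\N_1=0$ on $\Omega^1_c(\M)$, and $WF'(\G_\sP)\subset\cC$ by (G1).

The \textbf{CCR algebra} $\cA_g$ is the complex unital $*$-algebra with Hermitian generators $\fa(\ff)$, depending linearly on real $\ff\in\Omega_c^1(\M)$, and relations
\begin{equation}\label{CCR}
\fa(\sP\ff)=0\,,\qquad[\fa(\ff),\fa(\ff')]=i\G_\sP(\ff,\ff')\,\Id\,.
\end{equation}
We adopt the definition of \cite{MMV}.

\begin{definition}\label{def:had}
A state $\omega$ on $\cA_g$ is \textbf{quasifree} if its odd correlation functions vanish and its even ones are given by Wick's rule in terms of $\omega_2(\ff,\ff'):=\omega(\fa(\ff)\fa(\ff'))$. A quasifree state is \textbf{Hadamard} if $\omega_2$ is a distribution with $WF(\omega_2)=\cH$.
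\end{definition}

\subsection{Tools from microlocal analysis}

Differential operators do not enlarge wavefront sets. We also use the following theorems.
\begin{itemize}
\item[(W1)] \emph{Pull-back} \cite[Theorem~8.2.4]{Hor}. If $F$ is a smooth map and no covector of $WF(u)$ pulls back to zero, then $F^*u$ is defined and $WF(F^*u)\subset F^*WF(u)$.
\item[(W2)] \emph{Composition} \cite[Theorem~8.2.14]{Hor}. Let $T_1,T_2$ be continuous operators from test sections to smooth sections. Suppose that both covectors are nonzero at every point of $WF'(T_1)$ and $WF'(T_2)$, and that the projection $\supp T_2\ni(p,q)\mapsto q$ is proper. Then $WF'(T_1T_2)\subset WF'(T_1)\circ WF'(T_2)$.
\item[(W3)] \emph{Propagation of singularities} (\cite[Theorem~6.1.1]{DH}, and \cite{Den} for systems). Let $Du=0$, where $D$ is a differential operator with principal symbol $a\,\Id$ and $a$ is real. If a null bicharacteristic of $a$, along which the fiber derivative of $a$ does not vanish, meets $WF(u)$, then it is contained in $WF(u)$.
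\end{itemize}

\section{Construction of the state}\label{sec:state}

\subsection{The change of variables}

For $A\in\Omega^1(\M)$ define
\begin{equation}\label{phi}
\phi(t,x):=\int_\RR\big(\theta(s)-H(s-t)\big)A_0(s,x)\,ds\,,\qquad B:=A-d\phi\,.
\end{equation}
The integrand has compact support in $s$, the function $\phi$ is smooth, and $\dot\phi=A_0$. Hence $B_0=0$, and $u:=(B,m\phi)$ is a time-dependent section of the bundle $\E:=T^*\Sigma\oplus\RR$ over $\Sigma$. Equip $\E$ with the positive fiber metrics
\[
\gamma_t\big((b,z),(b',z')\big):=\beta^{-1/2}\,\frac{\vol_{h_t}}{\vol_{h_0}}\,\big(h_t^\sharp(b,b')+zz'\big)\,,
\]
and let $\langle\cdot,\cdot\rangle:=\int_\Sigma\gamma_0(\cdot,\cdot)\vol_{h_0}$ be the product of $L^2(\E)$. The next lemma trades $\gamma_t$ for $\gamma_0$.

\begin{lemma}\label{lem:S}
There is a smooth family $S_t$ of endomorphisms of $\E$ such that, for all smooth time-dependent sections $u,u'$, the sections $v=\chi Su$ and $v'=\chi Su'$ satisfy
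\[
\gamma_0(\dot v,v')-\gamma_0(v,\dot v')=\chi^2\big(\gamma_t(\dot u,u')-\gamma_t(u,\dot u')\big)\,.
\]
\end{lemma}

\begin{proof}
Write $\gamma_t=\gamma_0(Z_t\,\cdot,\cdot)$, where $Z=Z^*>0$ and $*$ is the $\gamma_0$-adjoint. In each fiber solve the linear equation
\[
\dot S=\tfrac12SZ^{-1}\dot Z\,,\qquad S_0=\Id\,.
\]
Both $S^*S$ and $Z$ solve $\dot R=\frac12(\dot ZZ^{-1}R+RZ^{-1}\dot Z)$ with $R_0=\Id$. Therefore $S^*S=Z$ and $S^*\dot S=\frac12\dot Z$, which gives
\[
\gamma_0(\dot v,v')=\chi^2\gamma_t(\dot u,u')+\chi\dot\chi\,\gamma_t(u,u')+\tfrac12\chi^2\gamma_0(\dot Zu,u')\,.
\]
The last two terms are symmetric in $u,u'$.
\end{proof}

We can now define the curves appearing in \eqref{omega}:
\begin{equation}\label{L}
\sL A:=\chi\,S\,(B,m\phi)\,,\qquad v_\ff:=\sL\G_\sP\ff\,.
\end{equation}
If $|t|\leq1$, the integrand in \eqref{phi} vanishes for $|s|>1$. So the kernel of $\sL$ is supported in
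\begin{equation}\label{suppL}
\{(t,x;s,y)\;|\;x=y,\ |t|\leq1,\ |s|\leq1\}\,.
\end{equation}
Since $\supp\G_\sP\ff$ meets the slab $|t|\leq1$ in a compact set, $v_\ff$ is smooth and compactly supported in $\RR\times\Sigma$. It is real if $\ff$ is real.

\subsection{The commutator and its positive-frequency part}

\begin{proposition}\label{prop:key}
For all $\ff,\ff'\in\Omega_c^1(\M)$,
\begin{equation}\label{key}
\G_\sP(\ff,\ff')=\int_\RR\big(\langle\dot v_\ff,v_{\ff'}\rangle-\langle v_\ff,\dot v_{\ff'}\rangle\big)\,dt\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $A=\G_\sP\ff$ and $A'=\G_\sP\ff'$. The form $\theta A-\G^+_\sP\ff=-(1-\theta)\G_\sP^+\ff-\theta\G_\sP^-\ff$ has compact support and $\sP A'=0$. Hence $(\ff|A')=(\sP(\theta A)|A')$. As $\sP A=0$, the Leibniz rule gives $\sP(\theta A)=\delta(d\theta\wedge A)-\iota_{(d\theta)^\sharp}dA$, where $\iota_{(d\theta)^\sharp}$ is the pointwise adjoint of $d\theta\wedge\cdot\,$. Thus
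\begin{equation}\label{green}
\G_\sP(\ff,\ff')=(d\theta\wedge A|dA')-(d\theta\wedge A'|dA)\,.
\end{equation}
Insert $A=B+d\phi$. The form $\phi\,d\theta$ has compact support and $\delta dA'=-m^2A'$, so
\[
(d\theta\wedge d\phi|dA')=-(d(\phi\,d\theta)|dA')=m^2(\phi\,d\theta|A')\,.
\]
Now $d\theta=\chi^2dt$ and $A_0'=\dot\phi'$, while $dA'=dB'$ is the sum of $dt\wedge\dot B'$ and a form not containing $dt$. Using $g^\sharp(dt,dt)=-\beta^{-1}$ and $\vol_g=\beta^{1/2}dt\,\vol_{h_t}$, we find
\[
(d\theta\wedge A|dA')=-\int_\M\chi^2\beta^{-1}\big(h_t^\sharp(B,\dot B')+m^2\phi\,\dot\phi'\big)\vol_g
=-\int_\RR\int_\Sigma\chi^2\,\gamma_t(u,\dot u')\,\vol_{h_0}\,dt\,.
\]
Substitute this in \eqref{green} and apply Lemma~\ref{lem:S}.
\end{proof}

The indefinite metric has disappeared: $B$ and $\phi$ enter with the same sign because $m^2>0$.

\begin{proposition}\label{prop:state}
Formula \eqref{omega} is the two-point function of a quasifree state on $\cA_g$.
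\end{proposition}

\begin{proof}
By Parseval's formula, an integration by parts and \eqref{key},
\begin{equation}\label{anti}
\omega_2(\ff,\ff')-\omega_2(\ff',\ff)=\frac1\pi\int_\RR\langle\widehat v_\ff(-\tau),\widehat v_{\ff'}(\tau)\rangle\,\tau\,d\tau=-2i\int_\RR\langle v_\ff,\dot v_{\ff'}\rangle\,dt=i\G_\sP(\ff,\ff')\,.
\end{equation}
Let $\cK$ be the Hilbert space $L^2\big((0,\infty),\pi^{-1}\tau\,d\tau;L^2(\E)_\CC\big)$ and put $\kappa\ff:=\widehat v_\ff|_{\tau>0}\in\cK$. Then
\begin{equation}\label{pos}
\omega_2(\overline\ff,\ff')=\langle\kappa\ff|\kappa\ff'\rangle_\cK\,,\qquad\kappa\sP\ff=0\,.
\end{equation}
Let $b,b^*$ be the annihilation and creation operators on the finite-particle subspace of the bosonic Fock space over $\cK$. For real $\ff$, the symmetric operators $b(\kappa\ff)+b^*(\kappa\ff)$ satisfy \eqref{CCR}, by \eqref{anti} and \eqref{pos}. They therefore define a $*$-representation of $\cA_g$, and the Fock vacuum gives the required state.
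\end{proof}

\section{The Hadamard condition}\label{sec:had}

\subsection{Upper bound on the wavefront set}

Apart from $\G_\sP$, every operator in the construction preserves the frequency $\tau$. To express this, set
\[
\cD:=\big\{\big((t,x),\tau dt+\xi\,;\,(s,x),\tau ds+\xi\big)\;\big|\;(\tau,\xi)\neq0\big\}\,,\qquad\cD_+:=\cD\cap\{\tau\geq0\}\,.
\]
Let $\Lambda$ be the convolution in $t$ defined by $\widehat{\Lambda v}(\tau)=2\tau H(\tau)\,\widehat v(\tau)$.

\begin{lemma}\label{lem:D}
The sets $WF'(\sL)$ and $WF'(\sL^\dagger)$ are contained in $\cD$, and $WF'(\Lambda)\subset\cD_+$.
\end{lemma}

\begin{proof}
The kernels are supported in $x=y$, so we may work in one chart of $\Sigma$. For $c\in\mathcal S'(\RR)$, the kernel $c(t-s)\dirac(x-y)$ is the pull-back of $c\otimes\dirac$ by the submersion $(p,q)\mapsto p-q$. By (W1), its primed wavefront set lies in
\[
\{(p,k;q,k)\;|\;(p-q,k)\in WF(c\otimes\dirac)\}\subset\cD\,.
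\]
By \eqref{phi} and \eqref{L}, the entries of the kernel of $\sL$ are finite sums of differential operators applied to such kernels, with $c(t)$ equal to $\dirac(t)$, $1$ or $H(-t)$. This proves the claim for $\sL$, and by transposition for $\sL^\dagger$. For $\Lambda$ we have $\widehat c=2\tau H(\tau)$. The Fourier transform of $c\otimes\dirac$ is then supported in the closed cone $\tau\geq0$, and so all covectors in its wavefront set lie in that cone \cite[Lemma~8.1.7]{Hor}.
\end{proof}

\begin{proposition}\label{prop:upper}
The two-point function \eqref{omega} is a distribution, and $WF(\omega_2)\subset\cH$.
\end{proposition}

\begin{proof}
Choose $\zeta\in C_c^\infty(\RR)$, a function of $t$ equal to $1$ near $[-1,1]$. By Parseval's formula, $\omega_2(\ff,\ff')=\int\langle v_\ff,\Lambda v_{\ff'}\rangle dt$. In view of \eqref{suppL} and $\G_\sP^\dagger=-\G_\sP$, this says that $\omega_2$ is the kernel of
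\[
-\,\G_\sP\circ\sL^\dagger\circ(\zeta\Lambda)\circ\sL\circ(\zeta\G_\sP)\,.
\]
Each of the last four factors maps test sections continuously to test sections, so $\omega_2$ is a distribution. Each of them also satisfies the properness condition in (W2). For $\sL$ and $\sL^\dagger$ this follows from \eqref{suppL}. The kernel of $\zeta\Lambda$ is supported in $\{t\in\supp\zeta,\ x=y\}$. For $\zeta\G_\sP$, note that $J^\pm(K)\cap\{t\in\supp\zeta\}$ is compact for compact $K$. No covector vanishes in $\cC$ or $\cD$, so (W2) and Lemma~\ref{lem:D} give
\[
WF'(\omega_2)\subset\cC\circ\cD\circ\cD_+\circ\cD\circ\cC\,.
\]
The relation $\cD$ preserves $\tau$, the relation $\cC$ forces $\tau\neq0$ and preserves its sign, and $\cD_+$ forces $\tau\geq0$. Thus both covectors have $\tau>0$ at every point of $WF'(\omega_2)$.

We finish with a well-known argument (cf.\ \cite{SV}). Both covectors have $\tau<0$ at every point of $WF'(\omega_2^\dagger)$, so this set is disjoint from $WF'(\omega_2)$. Since $\omega_2=\omega_2^\dagger+i\G_\sP$, it follows that $WF'(\omega_2)\subset WF'(\G_\sP)\subset\cC$. Together with $\tau>0$, this is the claim.
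\end{proof}

\subsection{Lower bound on the wavefront set}

The opposite inclusion is a form of the uncertainty principle. If a null direction were missing, some modes of the field would have rapidly decreasing variance, while the variance of the conjugate modes grows at most polynomially.

\begin{proposition}\label{prop:lower}
If a state on $\cA_g$ has a distributional two-point function with $WF(\omega_2)\subset\cH$, then $WF(\omega_2)=\cH$.
\end{proposition}

\begin{proof}
Since $\N_1=\sP(\Id+m^{-2}d\delta)$, we have $(\N_1\otimes\Id)\,\omega_2=0$. By (W3), $WF(\omega_2)$ is invariant under the geodesic flow in the first variable. So it suffices to prove that $(p,k;p,-k)\in WF(\omega_2)$ for every $p=(t_0,x_0)$ and every null $k=\tau dt+\xi$ at $p$ with $\tau>0$.

Take a chart $U\subset\Sigma$ around $x_0$. On $\RR\times U$ consider the differential operators
\[
XA:=A_1\,,\qquad YA:=\partial_tA_1-\partial_1A_0\,,
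\]
which give one component of the potential and of the electric field. By (W1) the restrictions
\[
w_{DD'}:=(D\otimes D')\,\omega_2\big|_{t=s=t_0}\,,\qquad D,D'\in\{X,Y\}\,,
\]
are well-defined distributions on $U\times U$. We pair them with test functions using $dx\,dy$. For $\psi,\psi'\in C_c^\infty(U;\CC)$ they satisfy
\begin{equation}\label{CS}
|w_{DD'}(\overline\psi,\psi')|^2\leq w_{DD}(\overline\psi,\psi)\;w_{D'D'}(\overline{\psi'},\psi')\,.
\end{equation}
Indeed, before restriction this is the Cauchy--Schwarz inequality for the state. Apply it to $\rho(t)\psi(x)$ and $\rho(t)\psi'(x)$, and let $\rho$ run through an approximate identity at $t_0$. We may pass to the limit because null covectors have nonzero spatial part, so that smearing in $x,y$ leaves a smooth function of $t,s$ \cite[Theorem~8.2.12]{Hor}.

By \eqref{GP}, the kernel of $\G_\sP$ is $(\G_1)_{\mu\nu}+m^{-2}\partial_{p^\mu}\partial_{q^\nu}\G_0$. As $Y$ annihilates exact forms,
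\[
(X\otimes X)\G_\sP=(\G_1)_{11}+m^{-2}\partial_{x^1}\partial_{y^1}\G_0\,,\qquad
(Y\otimes X)\G_\sP=\partial_t(\G_1)_{11}-\partial_{x^1}(\G_1)_{01}\,.
\]
Spatial derivatives commute with restriction to $t=s=t_0$. Hence \eqref{CCR} and (G2) give the equal-time commutation relations
\begin{equation}\label{ET}
w_{XX}(\psi,\psi')=w_{XX}(\psi',\psi)\,,\qquad w_{YX}(\psi,\psi')-w_{XY}(\psi',\psi)=i\int_U\alpha\,\psi\psi'\,dx\,,
\end{equation}
where $\alpha:=\beta^{1/2}(\det h_{t_0})^{-1/2}g_{11}>0$ is evaluated at time $t_0$.

Suppose that $(p,k;p,-k)\notin WF(\omega_2)$. This is the only point of $\cH$ over $(p,p)$ with spatial part $(\xi,-\xi)$. So (W1) gives $(x_0,\xi;x_0,-\xi)\notin WF(w_{XX})$. Choose a real $\psi\neq0$ supported sufficiently close to $x_0$ and put $\psi_r:=e^{ir\xi\cdot x}\psi$. By the first relation in \eqref{ET} and the definition of the wavefront set,
\[
w_{XX}(\psi_r,\overline{\psi_r})=w_{XX}(\overline{\psi_r},\psi_r)=O(r^{-N})\qquad\text{as }r\to+\infty\,,\text{ for every }N\,.
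\]
The numbers $w_{YY}(\overline{\psi_r},\psi_r)$ and $w_{YY}(\psi_r,\overline{\psi_r})$ grow at most polynomially, since $w_{YY}$ is a distribution. By \eqref{CS}, both $w_{YX}(\overline{\psi_r},\psi_r)$ and $w_{XY}(\psi_r,\overline{\psi_r})$ tend to zero. By \eqref{ET}, however, their difference is the nonzero constant $i\int_U\alpha\,\psi^2dx$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:state}, formula \eqref{omega} defines a quasifree state on $\cA_g$. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, its two-point function is a distribution with wavefront set $\cH$.
\end{proof}

\begin{remark}
The distributions $\omega_2$ and $\omega_2^\dagger$ have disjoint wavefront sets and their difference is $i\G_\sP$. Hence $WF'(\G_\sP)=\cC$. This recovers, without polarization sets, the equality with which \cite{FewPol} closed the gap in \cite{MMV}.
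\end{remark}

\section{Conclusion and future outlook}\label{sec:concl}

The state \eqref{omega} depends only on the splitting of $\M$ and on the cutoff $\chi$. Every operation applied to the solution $\G_\sP\ff$ is local on $\Sigma$, which is why completeness and bounded geometry play no role. The M{\o}ller isomorphisms and the ultrastatic state of \cite{MMV} are of independent interest; they are neither used nor reproved here. By Fewster's equivalence theorem \cite[Section~7]{FewHad}, our state is also Hadamard in the sense of \cite{FP}.

We do not claim that the state is pure, or that it is invariant under time translations when the spacetime is static. This suggests the following problem.

\begin{question}
On an ultrastatic spacetime, replace $\chi(t)$ by $T^{-1/2}\chi(t/T)$ and the slab $|t|\leq1$ by $|t|\leq T$. Does \eqref{omega} converge, as $T\to\infty$, to the two-point function constructed in \cite{MMV}? On which non-stationary spacetimes does this limit exist and remain Hadamard?
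\end{question}

\end{document}
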